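\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{hyperref}

\setlist{itemsep=2pt,topsep=4pt,parsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ATL}{\ensuremath{\mathsf{ATL}}}
\newcommand{\ATLp}{\ensuremath{\mathsf{ATL}^{+}}}
\newcommand{\ATLs}{\ensuremath{\mathsf{ATL}^{*}}}
\newcommand{\GTS}{\ensuremath{\mathsf{GTS}}}
\newcommand{\CGM}{\ensuremath{\mathsf{CGM}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\Agt}{\mathrm{Agt}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\At}{\mathit{At}}
\newcommand{\paths}{\mathsf{paths}}
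\newcommand{\open}{\mathsf{open}}
\newcommand{\rbb}{\mathsf{RBB}}
\newcommand{\coop}[1]{\langle\!\langle #1\rangle\!\rangle\,}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\U}{\,\mathsf{U}\,}
\newcommand{\V}{\mathbf{V}}
\newcommand{\oV}{\overline{\mathbf{V}}}
\newcommand{\pl}{\mathbf{P}}
\newcommand{\opl}{\overline{\mathbf{P}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\oQ}{\overline{\mathbf{Q}}}

\title{A Short Proof of the Adequacy of\\ Game-Theoretic Semantics for ATL$^{+}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Goranko, Kuusisto and R\"onnholm proved that their game-theoretic semantics (\GTS) for the logic \ATLp\ agrees with the compositional semantics based on perfect recall. We give a short, self-contained proof of this theorem, for arbitrary finite or infinite models. We write down one positional strategy for each player and check that it wins whenever that player is right about the formula. No determinacy theorem is assumed and no normal form for strategies is needed. The same strategies, supplied with timers, give the equivalence for the bounded \GTS.
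\end{abstract}

\section{Introduction}

Alternating-time temporal logics \cite{AHK02} describe what coalitions of agents can enforce. In \ATL\ the objective of a coalition has one temporal operator, and in \ATLs\ it is an arbitrary path formula. The logic \ATLp\ lies between them and admits Boolean combinations of \ATL\ objectives. Goranko, Kuusisto and R\"onnholm \cite{GKR21} gave it a game-theoretic semantics, in which two players build a path, make claims about the states on it, and take turns as the \emph{seeker}, the player who insists that the path be extended. Their central result is that a formula is true under perfect recall exactly when Eloise has a positional winning strategy in this game \cite[Theorem~5.4]{GKR21}.

The proof in \cite{GKR21} has several layers. Positional determinacy of the game is imported from the theory of infinite games \cite{GW06}. A winning strategy is then modified in three successive ways to make it \emph{regular}, so that its actions no longer depend on the seeker or on the seeker turn counter. Finally, strategies are translated in both directions between the game and the model, with the help of a semantics on finite paths.

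\medskip
\noindent\textbf{Main ideas and contributions.}
We prove the same theorem, for the same games, without these layers. Regular strategies are needed in \cite{GKR21} because a strategy for the coalition has to be extracted from an \emph{arbitrary} winning strategy of Eloise. We never perform this extraction. Instead we show that Eloise wins when the formula is true and that Abelard wins when it is false, by one argument that serves both players.

\begin{enumerate}
\item We set aside seekers, counters and challenges, and keep only the state, the record of the goals settled so far, and one bit. A single recursion divides these \emph{nodes} between the players and chooses a move at each of them. The owner of the initial node is the player who is right about the strategic formula.
\item In the evaluation game this player tells the truth, plays the chosen moves, and seeks exactly when stopping would lose. The seeker turn counter does no harm, because it can block this player only after all goals have been settled.
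\end{enumerate}

Positional determinacy of the evaluation games is thus a conclusion of the proof. The argument uses only transfinite recursion and the axiom of choice.

Several ingredients are due to others. Truth functions, truthful claims, the idea that the dissatisfied player should seek, and the use of regular cardinals to bound timers all come from \cite{GKR21}. They have precursors in the \GTS\ for \ATL\ \cite{GKR18}, where canonical strategies are also studied. The observation that an \ATLp\ objective stabilises along a path goes back to Bulling and Jamroga \cite{BJ10}. Recording the targets visited so far is a standard device, see e.g.\ \cite{FH10}, and our recursion is a form of the classical solution of weak games by attractors \cite{Tho97,LT00,Cha08}. What we add is the direct passage from such a solution to winning strategies in the seeker games. In related later work, Demri and R\"onnholm \cite{DR23} introduce evaluation games for \ATLp\ with a resource, and obtain a simplified model checking procedure for \ATLp\ itself.

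\medskip
\noindent\textbf{Structure of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:gts} recall the logic and the games. Section~\ref{sec:analysis} constructs the division of the nodes, and Section~\ref{sec:equiv} proves the equivalence. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
A \textbf{concurrent game model} (\CGM) $\M=(\Agt,\St,\Pi,\Act,d,o,v)$ has a finite non-empty set $\Agt$ of agents and non-empty sets $\St$, $\Pi$ and $\Act$ of states, proposition symbols and actions. At a state $q$, agent $a$ has a non-empty set $d(a,q)\subseteq\Act$ of available actions, and a profile $\vec\alpha$ of available actions, one for each agent, leads to the state $o(q,\vec\alpha)$. The symbol $p$ holds at the states in $v(p)\subseteq\St$.
\end{definition}

A \textbf{path} is an infinite sequence $\Lambda[0],\Lambda[1],\dots$ of states, each obtained from the preceding one by some profile. A \textbf{(perfect-recall) strategy} $S_A$ for a coalition $A\subseteq\Agt$ assigns to each agent in $A$ and each finite prefix of a path an action available at the last state of that prefix. We write $\paths(q,S_A)$ for the set of paths from $q$ that can arise when $A$ follows $S_A$, and $\overline A$ for $\Agt\setminus A$.

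The state formulae $\varphi$ and path formulae $\Phi$ of \ATLp\ are given by
\[
\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\coop{A}\Phi,
\qquad
\Phi::=\varphi\mid\neg\Phi\mid\Phi\vee\Phi\mid\X\varphi\mid\varphi\U\varphi .
\]

\begin{definition}
In the \textbf{compositional semantics}, proposition symbols and Boolean connectives are read as usual, a state formula holds on $\Lambda$ iff it holds at $\Lambda[0]$, and:
\begin{itemize}
\item $\M,q\models\coop{A}\Phi$ iff for some $S_A$, all $\Lambda\in\paths(q,S_A)$ satisfy $\M,\Lambda\models\Phi$;
\item $\M,\Lambda\models\X\psi$ iff $\M,\Lambda[1]\models\psi$;
\item $\M,\Lambda\models\psi\U\theta$ iff for some $i$, $\M,\Lambda[i]\models\theta$ and $\M,\Lambda[j]\models\psi$ for all $j<i$.
\end{itemize}
\end{definition}

Every path formula $\Phi$ is built by $\neg$ and $\vee$ from formulae of the forms $p$, $\coop{B}\Psi$, $\X\psi$ and $\psi\U\theta$. These are its \textbf{(relative) atoms}, and they form the non-empty set $\At(\Phi)$. Atoms of the first two forms are \textbf{state atoms}. A \textbf{truth function} for $\Phi$ is a map $T:\At(\Phi)\to\{\top,\bot,\open\}$. For a Boolean combination $\Psi$ of atoms, $T\models\Psi$ means that $\Psi$ is true when exactly the atoms with value $\top$ are taken to be true.

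\section{Game-theoretic semantics}\label{sec:gts}

This section restates the games of \cite[Section~3]{GKR21}. The players are Eloise ($\mathbf E$) and Abelard ($\mathbf A$), and a bar denotes the opponent of a player.

\subsection{Rules of the evaluation game}

The \textbf{unbounded evaluation game} $\game(\M,q_{in},\varphi)$ moves between \textbf{locations} $(\Q,q,\psi,T)$, where the player $\Q$ is the \textbf{verifier} and $q$ is a state. Either $T=\emptyset$ and $\psi$ is a state formula, or $T$ is a truth function and $\psi$ is a Boolean combination of the atoms in its domain. Play starts at $(\mathbf E,q_{in},\varphi,\emptyset)$.

\begin{enumerate}
\item At $(\Q,q,p,\emptyset)$ the game ends, and $\Q$ wins iff $q\in v(p)$.
\item At $(\Q,q,\chi,T)$, with $T\neq\emptyset$ and $\chi$ an atom, the game ends, and $\Q$ wins iff $T(\chi)=\top$.
\item From $(\Q,q,\neg\psi,T)$ play passes to $(\oQ,q,\psi,T)$.
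\item At $(\Q,q,\psi\vee\theta,T)$, player $\Q$ selects $(\Q,q,\psi,T)$ or $(\Q,q,\theta,T)$.
\item At $(\Q,q,\coop{A}\Phi,\emptyset)$ the transition game $\mathbf g(\Q,q,\coop{A}\Phi)$ is played. If it reaches an exit location, play resumes there.
\end{enumerate}

\subsection{Rules of the transition game}

The game $\mathbf g(\V,q_0,\coop{A}\Phi)$ maintains a state $q$, a truth function $T$, a player called the \textbf{seeker}, and a \textbf{seeker turn counter} $n$. Initially $q=q_0$, $T$ is the constant function $T_{\open}$ with value $\open$, the seeker is $\V$, and $n=|\At(\Phi)|$. Each of the rounds $0,1,2,\dots$ has three phases.

\medskip\noindent\textbf{i. Claims.}
The open atoms are treated in a fixed order. Each has a list of claims about the current state $q$, and each claim carries a value.
\begin{center}
\begin{tabular}{lll}
atom & rounds & claims, in order, with their values\\ \hline
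$\psi\U\theta$ & all & ``$\theta$ is true'' ($\top$), \ ``$\psi$ is false'' ($\bot$)\\
state atom $\chi$ & $0$ & ``$\chi$ is true'' ($\top$)\\
$\X\psi$ & $1$ & ``$\psi$ is true'' ($\top$)
\end{tabular}
\end{center}
In other rounds the list is empty. Each claim in turn is offered to $\V$ and, if $\V$ declines to make it, to $\oV$. When a player makes a claim, the opponent accepts or challenges it. On acceptance, the atom receives the value of the claim and the players go on to the next atom. On a challenge, the game exits to $(\Q,q,\xi,\emptyset)$, where $\xi$ is the formula named in the claim and $\Q$ is the player who maintains that $\xi$ is true. An atom for which no claim is made stays open.

\medskip\noindent\textbf{ii. Continuing.}
The seeker keeps the role or stops. If the seeker stops and $n>0$, the other player may take the role, and this lowers $n$ by one. If the role is neither kept nor taken, the game exits to $(\V,q,\Phi,T)$.

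\medskip\noindent\textbf{iii. Step.}
First $\V$ picks available actions for $A$, and then $\oV$ picks available actions for $\overline A$. The resulting profile determines the next state.

\medskip
If a transition game goes on forever, its last seeker loses the evaluation game.

The \textbf{$\Gamma$-bounded game} $\game(\M,q_{in},\varphi,\Gamma)$, for an ordinal $\Gamma>0$, adds to each transition game an ordinal \textbf{timer} with initial value $\Gamma$. A seeker who keeps the role must lower the timer, and so has to stop when it is $0$. A player who takes the role resets the timer to an ordinal below $\Gamma$.

\subsection{Defining the semantics}

A \textbf{position} is a location or a complete configuration of a transition game, as in \cite[Remark~3.1]{GKR21}. A configuration is understood to specify $\V$ and $\coop{A}\Phi$. Besides the current data listed above, it records whether the round is $0$, $1$ or later, and the progress within the round, including pending claims and the actions just picked by $\V$. A strategy is \textbf{positional} if its choices depend only on the position.

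\begin{definition}
We write $\M,q\Vdash\varphi$ if Eloise has a positional winning strategy in $\game(\M,q,\varphi)$, and $\M,q\Vdash_\Gamma\varphi$ if she has one in $\game(\M,q,\varphi,\Gamma)$.
\end{definition}

\section{Analysing transition games}\label{sec:analysis}

Throughout this section we fix $\M$, a formula $\coop{A}\Phi$ and a verifier $\V$.

\subsection{Truthful updates}

Call a claim \textbf{correct} at $q$ if what it says holds at $q$ in the compositional semantics. The \textbf{truthful update} $T^{q,r}$ is obtained from $T$ by giving each open atom the value of the first claim on its list for round $r$ that is correct at $q$. If there is no such claim, the atom stays open.

A \textbf{node} is a triple $(q,T,b)$ of a state, a truth function and a bit, which is $0$ in round $0$ and $1$ afterwards. The \textbf{initial node} of $q$ is $x_q:=(q,T_{\open}^{q,0},0)$. An action profile leading from $q$ to $q'$ leads from $(q,T,b)$ to the \textbf{successor} $(q',T^{q',b+1},1)$. (The lists of claims are the same in all rounds from $2$ on.) Thus a path $\Lambda$ determines a sequence of nodes starting at $x_{\Lambda[0]}$, called its \textbf{trace}.

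At a node with truth function $T$, we say that $\V$ \textbf{leads} if $T\models\Phi$, and that $\oV$ leads otherwise. The other player \textbf{trails}. Passing to a successor either leaves $T$ unchanged or reduces the number of open atoms. Hence along an infinite sequence of successors $T$ is eventually constant, and so is the leader, whom we call the \textbf{final leader}.

\begin{lemma}\label{lem:trace}
$\M,\Lambda\models\Phi$ iff $\V$ is the final leader on the trace of $\Lambda$.
\end{lemma}

\begin{proof}
It suffices to show that an atom receives the value $\top$ on the trace iff it is true on $\Lambda$. For state atoms and atoms $\X\psi$ this is immediate. An atom $\psi\U\theta$ receives a value at the first state of $\Lambda$ where $\theta$ holds or $\psi$ fails, if there is one, and the value is $\top$ iff $\theta$ holds there. This is the truth condition of $\psi\U\theta$.
\end{proof}

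\subsection{Dividing the nodes}

A \textbf{move} of $\V$ at a node is a choice of available actions for $A$. A move of $\oV$ is a function that answers each such choice with available actions for $\overline A$. The \textbf{outcomes} of a move are the successors that can result from it, and there is always at least one. A player \textbf{can force} a set $Y$ of nodes from $x$ if some move of that player at $x$ has all its outcomes in $Y$. By negating the two quantifiers, a player who cannot force $Y$ has an opponent who can force the complement of $Y$.

\begin{lemma}\label{lem:divide}
One can partition the nodes into sets $W_{\V}$ and $W_{\oV}$, and choose for each $x\in W_{\pl}$ a move $m(x)$ of $\pl$, so that the following holds. Write $x\to y$ if $y$ is an outcome of $m(x)$. If $x_0\in W_{\pl}$ and $x_0\to x_1\to\cdots$, then all $x_i$ lie in $W_{\pl}$ and $\pl$ is the final leader.
\end{lemma}

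\begin{proof}
We give nodes to the players in ordinal stages, until none is left unassigned.
\begin{enumerate}[label=(\alph*)]
\item If some player $\pl$ can force, from some unassigned node $x$, the set of nodes already given to $\pl$, then give one such $x$ to $\pl$ and let $m(x)$ be the forcing move.
\item Otherwise, give each unassigned node with the fewest open atoms to its leader.
\end{enumerate}
Suppose that $x$ goes to $\pl$ by (b). Since (a) did not apply, $\pl$ has a move $m(x)$ none of whose outcomes has already been given to $\opl$. An outcome that was still unassigned has no fewer open atoms than $x$. It therefore has the same truth function as $x$, and goes to $\pl$ at this very stage. So in both cases $x\in W_{\pl}$ and $x\to y$ imply $y\in W_{\pl}$.

If $\pl$ trails at $x\in W_{\pl}$, then $x$ was assigned by (a), and the outcomes of $m(x)$ were assigned at earlier stages. As ordinals cannot decrease forever, $\pl$ cannot trail at all $x_i$ from some point on.
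\end{proof}

We fix such a partition and such moves. A node without open atoms keeps its truth function forever, so the lemma implies:
\begin{equation}\label{eq:open}
\text{if $\pl$ trails at $x\in W_{\pl}$, then $x$ has an open atom.}
\end{equation}

\begin{proposition}\label{prop:truth}
$\M,q\models\coop{A}\Phi$ iff $x_q\in W_{\V}$.
\end{proposition}

\begin{proof}
Let $x_q\in W_{\V}$. A finite sequence of states determines the last node $x$ of its trace. Let $S_A$ prescribe the actions $m(x)$ whenever $x\in W_{\V}$. The trace of each path in $\paths(q,S_A)$ is then a $\to$-sequence from $x_q$, so the path satisfies $\Phi$ by Lemmas~\ref{lem:trace} and~\ref{lem:divide}.

Let $x_q\in W_{\oV}$, and let $S_A$ be any strategy. Answering $S_A$ by $m(x)$ at each node $x$ produces a path in $\paths(q,S_A)$ whose trace is a $\to$-sequence from $x_q$. By the same lemmas, this path does not satisfy $\Phi$.
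\end{proof}

\subsection{Timer bounds}

This subsection is needed only for the bounded games. As in \cite{GKR21}, let $\rbb(\M)$ be the least infinite regular cardinal $\kappa$ such that every state has fewer than $\kappa$ successor states. By Lemma~\ref{lem:divide}, there is no infinite $\to$-sequence in $W_{\pl}$ along which $\pl$ trails. For the nodes $x\in W_{\pl}$ at which $\pl$ trails we may therefore define, by well-founded recursion,
\[
t(x):=\sup\{\,t(y)+1\mid x\to y\text{ and $\pl$ trails at }y\,\}.
\]

\begin{lemma}\label{lem:timer}
We have $t(x)<\rbb(\M)$. If $\M$ is finite, then $t(x)\le|\St|\cdot|\At(\Phi)|$.
\end{lemma}

\begin{proof}
A successor of $x$ is determined by its state, so $x$ has fewer than $\rbb(\M)$ successors. The first bound follows by induction and regularity. In a finite model, $t(x)$ is the greatest number of steps in a $\to$-sequence from $x$ along which $\pl$ trails. Such a sequence repeats no node. Its nodes after the first have bit $1$, and by \eqref{eq:open} it passes through at most $|\At(\Phi)|$ truth functions.
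\end{proof}

\section{GTS vs compositional semantics for ATL$^{+}$}\label{sec:equiv}

\begin{theorem}\label{thm:main}
Let $\M$ be any \CGM, $q_{in}$ a state and $\varphi$ a state formula of \ATLp. If $\M,q_{in}\models\varphi$, then Eloise has a positional winning strategy in $\game(\M,q_{in},\varphi)$. Otherwise Abelard has one. Consequently,
\[
\M,q_{in}\Vdash\varphi\quad\text{iff}\quad\M,q_{in}\models\varphi .
\]
\end{theorem}

\begin{proof}
Call a location $(\Q,q,\psi,T)$ \emph{true} if $T=\emptyset$ and $\M,q\models\psi$, or if $T\neq\emptyset$ and $T\models\psi$. We say that $\Q$ is \emph{right} at this location if it is true, and that $\oQ$ is right otherwise. Let $\pl$ be the player who is right at the initial location. Fix the data of Section~\ref{sec:analysis} for each verifier and each strategic subformula of $\varphi$, and let $\pl$ play as follows.
\begin{enumerate}[label=(S\arabic*),leftmargin=12mm]
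\item At a disjunction, select a true location if there is one.
\item In phase \textbf{i}, make an offered claim iff it is correct, and accept a claim of the opponent iff it is correct.
\item In phase \textbf{ii}, given the choice, keep or take the seeker role iff $\pl$ trails.
\item In phase \textbf{iii}, play $m(x)$ if the current node $x$ lies in $W_{\pl}$.
\end{enumerate}
Fix the remaining choices arbitrarily as functions of the position. This strategy is positional.

We show that $\pl$ is right at every location reached, and wins every play that stays forever in a transition game. This suffices, because the formula gets shorter from each location to the next, and the player who is right at an ending location wins there. Negations preserve being right, and by (S1) so do disjunctions. It remains to consider a transition game $\mathbf g(\V,q,\coop{A}\Phi)$ entered from a location where $\pl$ is right. By Proposition~\ref{prop:truth}, $x_q\in W_{\pl}$.

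\medskip\noindent\emph{Exit in phase} \textbf{i}.
By (S2), in any challenge $\pl$ either defends a correct claim or disputes an incorrect one. So $\pl$ is right at the exit location.

If phase \textbf{i} passes without a challenge, then by (S2) no incorrect claim was accepted and no correct claim was declined by both players. The phase has therefore performed the truthful update. Together with (S4), this shows that the nodes at which phase \textbf{ii} is played form a sequence $x_q=x_0\to x_1\to\cdots$ in $W_{\pl}$.

\medskip\noindent\emph{No exit.}
By Lemma~\ref{lem:divide}, $\pl$ leads from some round on, and by (S3) neither keeps nor takes the seeker role in those rounds. So the last seeker is $\opl$, and $\pl$ wins.

\medskip\noindent\emph{Exit in phase} \textbf{ii}.
The player who is right at the exit location is the leader at the current node $x$. Suppose that $\pl$ trails at $x$. By (S3), the exit is possible only because the seeker $\opl$ has stopped and the counter is $0$. So the role has changed hands $k:=|\At(\Phi)|$ times, the last time to $\opl$. By (S3), $\pl$ takes the role only when trailing and gives it up only when leading. Hence \emph{each handover went to the player who was then trailing}. Over the $k$ handovers followed by the present moment, the trailing player thus alternates, and so the truth function has changed at least $k$ times. But then $x$ has no open atom, contrary to \eqref{eq:open}. So $\pl$ leads at $x$ and is right at the exit location.

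\medskip
The strategy is therefore winning for $\pl$. Since the players cannot both have winning strategies, the equivalence follows.
\end{proof}

The same strategy gives the bounded equivalences \cite[Corollaries~4.4 and~5.5]{GKR21}. Here $|\varphi|$ is the length of $\varphi$.

\begin{theorem}\label{thm:bounded}
Suppose that $\Gamma\ge\rbb(\M)$, or that $\M$ is finite and $\Gamma\ge|\St|\cdot|\varphi|$. Then Theorem~\ref{thm:main} also holds for $\game(\M,q_{in},\varphi,\Gamma)$ and $\Vdash_\Gamma$.
\end{theorem}

\begin{proof}
Extend (S3) by letting $\pl$ announce the timer $t(x)$ when keeping or taking the role at a node $x\in W_{\pl}$. By Lemma~\ref{lem:timer}, $t(x)<\Gamma$, so taking the role is legal, as is keeping it in round $0$. When $\pl$ wants to keep the role at $x$ in a later round, the timer shows $t(x')$ for the preceding node $x'$. Since $x'\to x$ and $\pl$ trails at both nodes, $t(x)<t(x')$, so this is legal too. The timer thus never prevents $\pl$ from following (S3), while for $\opl$ it only restricts the available choices. The proof of Theorem~\ref{thm:main} now applies unchanged.
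\end{proof}

\section{Conclusion}\label{sec:concl}

The adequacy of the \GTS\ for \ATLp\ reduces to one recursion on nodes and one count of the changes of seeker. The recursion is also an algorithm. For a finite model and $|\At(\Phi)|\le k$ there are at most $2\cdot3^k\cdot|\St|$ nodes, and each stage assigns at least one. Evaluating subformulae from the inside out by Proposition~\ref{prop:truth} therefore takes polynomial time when $k$ is fixed and the transitions are listed explicitly. This recovers the upper bound of \cite{GKR21} for the fragments $\ATL^k$, whose objectives have at most $k$ atoms, without passing through B\"uchi games.

\end{document}
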